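\documentclass[11pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A sieve for tuples of practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analogue of the prime $k$-tuples conjecture for practical numbers asserts that $n+h_1,\dots,n+h_k$ are simultaneously practical for infinitely many $n$, unless a congruence prevents it. For every $k$, we prove this for all but $O(H^{k-\delta_k})$ of the tuples in $[-H,H]^k$, where $\delta_k>0$. The same holds when $n$ is required to be prime. For $k=3$ we prove the conjecture without exception, and obtain at least $x^{1/2}(\log x)^{-O(1)}$ solutions up to $x$. The results extend to integers with dense divisors and to a wide class of sets defined by the growth of their prime factors.
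\end{abstract}
\maketitle

\section{Introduction}

Given an arithmetic function $\theta$, denote by $\B$ the set of those $n\ge 1$ for which
\begin{equation}\label{Bdef}
p\le \theta(n_{<p})\qquad\text{for every prime } p\mid n,
\end{equation}
where $n_{<p}$ is the largest divisor of $n$ composed of primes below $p$. Weingartner \cite{Sieve} studied these sets for general $\theta$. Three cases have received particular attention.
\begin{itemize}
\item The choice $\theta(n)=\sigma(n)+1$ gives the practical numbers, whose divisors have each of $1,\dots,n$ as a subset sum.
\item The choice $\theta(n)=tn$, with $t\ge2$, gives the integers with $t$-dense divisors, whose consecutive divisors have ratio at most $t$.
\item The choice $\theta(n)=n+1$ gives $1$ and the even $\varphi$-practical numbers.
\end{itemize}

In all three cases the counting function of $\B$ is asymptotic to a constant multiple of $x/\log x$. This was shown by Weingartner \cite{PDD}, after work of Tenenbaum \cite{Ten86} and Saias \cite{Saias1}. It is natural to expect that $\B$, like the primes, contains infinitely many translates of every finite pattern that congruences allow.

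For practical numbers, Margenstern \cite{Mar} proved this for pairs. Melfi \cite{Mel} confirmed Margenstern's conjecture on the triple $n-2,n,n+2$, by an explicit family with about $\log\log x$ members up to $x$, and he treated one quintuple conditionally \cite{Mel5}. Pomerance and Weingartner \cite{PW} proved the upper bound $O(x/\log^k x)$ for every $k$-tuple, and a lower bound $x/(\log x)^{9.5367}$ for pairs. They also improved the bounds of Guo and Weingartner for the number of primes $p$ with a single shift $p+h$ practical. They expect their upper bound to be sharp for all admissible $k$-tuples, and suggest that a lower bound for $k\ge 3$ might be accessible under the Elliott--Halberstam conjecture. We have not found an unconditional result in the literature for any tuple with $k\ge4$.

We show unconditionally that, for every $k$, almost every admissible $k$-tuple has infinitely many translates in $\B$, and that one may even translate by primes (Theorem \ref{thmA}). For tuples of primes, the Maynard--Tao theorem gives a positive proportion of the admissible tuples (see \cite{GKKL}). We also prove a version of the Maynard--Tao theorem for $\B$ (Theorem \ref{thmM}), and we settle all admissible triples (Theorem \ref{thmT}). The three results are applications of one sieve estimate (Theorem \ref{thmS}).

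\section{Statement of results}

Throughout the paper we suppose that
\begin{equation}\label{theta}
\theta:\mathbb{N}\to\mathbb{R},\qquad \theta(n)\ge\max(2,n),\qquad \theta(m)\le\theta(n)\ \text{ whenever } m\mid n .
\end{equation}
The three examples above satisfy \eqref{theta}. So does every real-valued $\theta$ with $\theta(1)\ge2$ and $\theta(n)/n$ non-decreasing. In that case $\B$ consists of the integers whose consecutive divisors $d<d'$ satisfy $d'\le\theta(d)$, by \cite[Theorem 4]{Sieve}.

A tuple $\mathbf h=(h_1,\dots,h_k)$ of distinct integers is \emph{admissible} if, for every $q\ge1$, there is an integer $b$ such that each class $b+h_i \bmod q$ contains infinitely many members of $\B$. It is \emph{strongly admissible} if $b$ can always be taken coprime to $q$. By the pigeonhole principle, these conditions are necessary for the conclusions of (i) and (ii) below.

\begin{theorem}\label{thmA}
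Let $\theta$ satisfy \eqref{theta} and let $k\ge1$. There is a $\delta_k>0$ such that the following hold for $H\ge 1$.
\begin{enumerate}
\item[(i)] For all but $O_k(H^{k-\delta_k})$ admissible $\mathbf h\in[-H,H]^k$, there are infinitely many integers $n$ with $n+h_1,\dots,n+h_k\in\B$.
\item[(ii)] For all but $O_k(H^{k-\delta_k})$ strongly admissible $\mathbf h\in[-H,H]^k$, there are infinitely many primes $p$ with $p+h_1,\dots,p+h_k\in\B$.
\end{enumerate}
For large $H$, the number of strongly admissible $\mathbf h\in[-H,H]^k$ is $\gg_k H^k$.
\end{theorem}

The proof does not locate the possible exceptions, so it does not decide the conjecture for a given tuple with $k\ge4$. Nor does it give the expected order of magnitude $x/\log^kx$. The next two theorems apply to every admissible tuple.

\begin{theorem}\label{thmM}
Let $\theta$ satisfy \eqref{theta}. There is an absolute constant $c>0$ such that, if $(h_1,\dots,h_N)$ is admissible, then for infinitely many $n$ at least $\lfloor c\log N\rfloor$ of the numbers $n+h_i$ lie in $\B$. If the tuple is strongly admissible, this happens for infinitely many primes $n$.
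\end{theorem}

\begin{corollary}\label{corG}
Let $\theta$ satisfy \eqref{theta} and let $\beta_1<\beta_2<\dots$ be the members of $\B$. For $m\ge 1$ we have $\liminf_{n\to\infty}(\beta_{n+m}-\beta_n)\le e^{O(m)}$.
\end{corollary}

\begin{theorem}\label{thmT}
Let $\theta$ satisfy \eqref{theta}. There is an absolute constant $C$ such that, for every admissible triple and all sufficiently large $x$,
$$\#\{1\le n\le x:\ n+h_1,\ n+h_2,\ n+h_3\in\B\}\ \ge\ \frac{x^{1/2}}{(\log x)^{C}}.$$
\end{theorem}

In particular, the number of $n\le x$ with $n-2$, $n$, $n+2$ all practical is at least $x^{1/2-o(1)}$.

We now state the sieve estimate. Let $L_i(n)=a_in+b_i$, $1\le i\le N$, be pairwise non-proportional linear forms with integer coefficients and $a_i\ge1$. We call them \emph{seeded} if there are an integer $b$, members $d_1,\dots,d_N$ of $\B$, and distinct primes $\ell_1,\dots,\ell_N$ such that
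$$ d_i\mid L_i(b),\qquad \ell_i\le\theta(d_i),\qquad \ell_i\nmid a_id_1\cdots d_N\qquad(1\le i\le N).$$
They are \emph{strongly seeded} if, in addition, $\gcd(b,d_1\cdots d_N)=1$ and $\ell_i\nmid b_i$ for all $i$. For the forms $n+h_i$, these conditions are equivalent to admissibility and strong admissibility (Lemma \ref{local}).

\begin{theorem}\label{thmS}
Let $\theta$ satisfy \eqref{theta}, and let $L_1,\dots,L_N$ be seeded, where $N\ge2$. For every sufficiently large $x$ there is a probability measure $\mu$ on the integers in $[x/2,3x]$ such that $\sum_n\mu(n)^2\le(\log x)^{O_N(1)}/x$ and
\begin{equation}\label{miss}
\mu\{n:\ L_i(n)\notin\B\text{ for all } i\in I\}\le\frac{C_0N}{|I|\log N}
\end{equation}
for every non-empty $I\subseteq\{1,\dots,N\}$. Here $C_0\ge1$ is an absolute constant. If the forms are strongly seeded, $\mu$ can be taken to be supported on primes.
\end{theorem}

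The proof of Theorem \ref{thmS} follows the design of the multidimensional sieve of Maynard \cite{May} and Tao (see \cite{Poly}). Their gain of $\log N$ rests on the fact that an integer has no prime factor below $z$ with probability of order $1/\log z$. An integer satisfies the inequalities \eqref{Bdef} up to height $z$, for $\theta(n)=tn$, with a probability of the same order, although this event calls for many small prime factors instead of none. Our weight counts the scales $z$ at which such an event occurs. We turn it into a short divisor sum by the truncation used in the Brun--Hooley sieve \cite{FH}. The use of a second moment to control groups of forms is due to Banks, Freiberg and Maynard \cite{BFM} for primes, and was developed by McGrath \cite{McG} for sums of two squares. The pair correlations that we need come from a theorem of Duke, Friedlander and Iwaniec \cite{DFI}. Theorem \ref{thmA} then follows from a theorem of Erd\H os on hypergraphs. Theorem \ref{thmT} is proved by quadratic interpolation on a variant of the special sets of Heath-Brown \cite{HB}.

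\section{Preliminaries}

We write $\omega(n)$ for the number of distinct prime factors of $n$, and $\mathrm e(t)=e^{2\pi it}$. In a fraction $\overline m/n$, the bar denotes the inverse modulo $n$. Besides the estimates of Mertens and the Bombieri--Vinogradov theorem, we use the following two results.

\begin{lemma}\label{DFI}
Let $(\alpha_m)$ and $(\beta_n)$ be complex sequences supported on $[U/2,U]$ and $[U'/2,U']$, and let $a\ne0$ be an integer. Then
$$\sum_{\gcd(m,n)=1}\alpha_m\beta_n\,\mathrm e\Big(\frac{a\overline m}{n}\Big)\ll_\varepsilon\|\alpha\|_2\|\beta\|_2\,(|a|+UU')^{3/8}(U+U')^{11/48+\varepsilon}.$$
\end{lemma}

\begin{proof}
This is the main bound of \cite{DFI}; see also \cite[(1.1)]{BC}.
\end{proof}

\begin{lemma}\label{box}
A set of integer points in $[-H,H]^k$ that contains no Cartesian product of $k$ sets of size $t$ has $O_{k,t}(H^{k-1/t^{k-1}})$ elements.
\end{lemma}

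\begin{proof}
This is the $k$-partite case of \cite[Theorem 1]{Erd}.
\end{proof}

\begin{lemma}\label{closure}
Let $\theta$ satisfy \eqref{theta}.
\begin{enumerate}
\item[(i)] If $d\in\B$ and no prime factor of $r\ge 1$ exceeds $\theta(d)$, then $dr\in\B$. In particular this holds if $r\le d$.
\item[(ii)] If $n\in\B$ and $n>Y\ge1$, then $n$ has a divisor $d\in\B$ with $d\le Y^2$ and $\theta(d)>Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction we may suppose that $r$ is prime. If $p\mid d$, then $p\le\theta(d_{<p})\le\theta((dr)_{<p})$. It remains to show that $r\le\theta(d_{<r})$ when $r\nmid d$. If $d_{<r}=d$, this is the hypothesis. Otherwise $d_{<r}=d_{<p}$, where $p$ is the least prime factor of $d$ above $r$, and $r<p\le\theta(d_{<p})$.

(ii) List the prime factors of $n$ in non-decreasing order, with multiplicity. All the partial products, starting with $1$, lie in $\B$. Let $d$ be the first with $\theta(d)>Y$. If $d>1$, then $d=mp$, where $m$ is the preceding product, and $\max(m,p)\le\theta(m)\le Y$.
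\end{proof}

\begin{lemma}\label{local}
Let $\theta$ satisfy \eqref{theta}, and let $\mathbf h$ be a $k$-tuple of distinct integers.
\begin{enumerate}
\item[(i)] If $\mathbf h$ is admissible and $Y\ge1$, there are $d_1,\dots,d_k\in\B$ and an integer $b$ with $d_i\le Y^2$, $\theta(d_i)>Y$ and $d_i\mid b+h_i$. If $\mathbf h$ is strongly admissible, we can take $\gcd(b,d_1\cdots d_k)=1$, and no $h_i$ is zero.
\item[(ii)] The tuple $\mathbf h$ is (strongly) admissible if and only if the forms $n+h_i$ are (strongly) seeded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use the definition with $q=\lfloor Y^2\rfloor!$, and apply Lemma \ref{closure} (ii) to a large member of $\B$ in each class $b+h_i \bmod q$. The resulting $d_i$ divides $q$, and hence $b+h_i$. Taking $Y\ge\theta(1)$ gives $d_i>1$, so that $\gcd(b,d_i)=1$ forces $h_i\neq0$.

(ii) Suppose that $\mathbf h$ is admissible, and use (i) with $Y$ large. The number $D=d_1\cdots d_k$ has $O_k(\log Y)$ prime factors. Hence there are $k$ primes $\ell_i\le Y$ that do not divide $D$ and, in the strong case, do not divide $h_1\cdots h_k$.

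Conversely, suppose that the forms are seeded, and let $q\ge1$. Take $a$ with $2^a>q$, and choose $b'$ with $b'\equiv b \bmod d_1\cdots d_k$ and $b'\equiv-h_i \bmod \ell_i^a$ for all $i$. In the strong case $b'$ can be chosen coprime to $q$. For any $a'\ge a$, the number $d=d_i\ell_i^{a'}$ lies in $\B$, and $\gcd(d,q)$ divides $b'+h_i$. Thus $dr\equiv b'+h_i\bmod q$ for some $r$ with $1\le r\le q\le d$, and $dr\in\B$ by Lemma \ref{closure} (i).
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmM}}

In this section and the next we assume Theorem \ref{thmS}. By the Cauchy--Schwarz inequality, a set of $\mu$-measure at least $1/2$ has at least $x/(\log x)^{O_N(1)}$ elements.

\begin{lemma}\label{groups}
For each $k\ge1$ there is a $t=t(k)$ with the following property. Let a seeded system of $kt$ forms be divided into $k$ groups of size $t$. For all large $x$, there are at least $x/(\log x)^{O_k(1)}$ integers $n\in[x/2,3x]$ for which every group contains a form $L$ with $L(n)\in\B$. If the system is strongly seeded, these $n$ can be taken to be prime.
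\end{lemma}

\begin{proof}
By \eqref{miss}, the $n$ for which some group fails have measure at most $C_0k^2/\log(kt)$. Choose $t\ge2$ so that this is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The same argument gives (i) and (ii). Let $H$ be large in terms of $k$, and put $Y=(\log H)^2$ and $t=t(k)$. To each tuple under consideration attach data $d_1,\dots,d_k$ and $b\bmod D$ as in Lemma \ref{local} (i), where $D=d_1\cdots d_k$. There are at most $Y^{4k}$ possibilities for these data. Fix one, and let $\mathcal E$ be the set of tuples in $[-H,H]^k$ that have these data and for which the conclusion fails.

Suppose that $\mathcal E\supseteq\mathcal H_1\times\dots\times\mathcal H_k$, with $|\mathcal H_i|=t$. The sets $\mathcal H_i$ are disjoint, because tuples have distinct entries. Each $h\in\mathcal H_i$ satisfies $d_i\mid b+h$. The number $D$ and each non-zero $h$ have $O_k(\log H)$ prime factors, while there are $\gg(\log H)^2/\log\log H$ primes up to $Y$. So we can assign to the $kt$ numbers $h$ distinct primes $\ell_h\le Y$ with $\ell_h\nmid D$, and in case (ii) also $\ell_h\nmid h$. The forms $n+h$ are therefore seeded, and in case (ii) strongly seeded. By Lemma \ref{groups} and the pigeonhole principle, the conclusion holds for some tuple in $\mathcal H_1\times\dots\times\mathcal H_k$. This contradicts the definition of $\mathcal E$.

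By Lemma \ref{box}, the total number of exceptions is $\ll_k Y^{4k}H^{k-1/t^{k-1}}$, and we may take $\delta_k=1/(2t^{k-1})$.

Finally, let $\ell_i$ be the $i$-th odd prime and choose $a$ with $\ell_k\le2^a<2\ell_k$. If the $h_i$ are distinct and
\begin{equation}\label{example}
h_i\equiv-1\pmod{2^a\ell_i}\qquad(1\le i\le k),
\end{equation}
then the forms $n+h_i$ are strongly seeded, with $b=1$ and $d_i=2^a$. The last assertion follows from Lemma \ref{local} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM} and Corollary \ref{corG}]
Let $m=\lfloor\log N/(16C_0)\rfloor$, and assume $m\ge1$. Choose $2m$ disjoint groups among the forms $n+h_i$, each of size at least $N/(4m)$. By Lemma \ref{local} (ii) and \eqref{miss}, each group fails to produce a member of $\B$ with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ no more than $m$ groups fail. This proves the theorem. For the corollary, use \eqref{example} with $k=N$ and $h_i=2^a\ell_i-1$. This tuple has diameter $O(N^3)$.
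\end{proof}

\section{Proof of Theorem \ref{thmT}}

Let $h_1<h_2<h_3$ be admissible, and put $t=t(3)$ and $N=3t$. By Lemma \ref{local} (i) with $Y$ large, there are $d_1,d_2,d_3\in\B$ and $b$ with $d_i\mid b+h_i$, and there are distinct primes $\ell_1,\dots,\ell_N$ that do not divide $D=d_1d_2d_3$ and satisfy $N<\ell_\alpha\le\min_i\theta(d_i)$. Put $\ell=\ell_1\cdots\ell_N$.

For a triple $\mathbf q$ of distinct integers, let
$$P_{\mathbf q}(X)=-\sum_{i=1}^3h_i\prod_{j\ne i}\frac{X+q_j}{q_j-q_i},$$
so that $P_{\mathbf q}(-q_i)=-h_i$. We have $P_{\mathbf h}(X)=X$. By $p$-adic continuity there is an $a\ge1$ such that, whenever $\mathbf q\equiv\mathbf h\bmod D^a$, the coefficients of $P_{\mathbf q}$ are $p$-integral for all $p\mid D$. The coefficient of $X^2$ is
\begin{equation}\label{lead}
\frac1{q_3-q_1}\left(\frac{h_2-h_1}{q_2-q_1}-\frac{h_3-h_2}{q_3-q_2}\right),
\end{equation}
which is positive if $q_1<q_2$ and $q_3$ is large in terms of $q_1,q_2$.

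Write $i(\alpha)=\lceil\alpha/t\rceil$, and call $(\alpha_1,\alpha_2,\alpha_3)$ a transversal if $i(\alpha_j)=j$ for each $j$. Using the Chinese remainder theorem, choose $r_1<\dots<r_N$ successively so that
$$r_\alpha\equiv h_{i(\alpha)}\bmod D^a,\qquad r_\alpha\equiv\alpha\bmod\ell,\qquad r_\alpha\equiv r_{\alpha-1}\bmod\Delta_{\alpha-1}.$$
The last condition is omitted for $\alpha=1$, and $\Delta_\beta$ denotes the largest divisor of $\prod_{\alpha<\alpha'\le\beta}(r_{\alpha'}-r_\alpha)$ coprime to $D\ell$. We take $r_{2t+1}$ so large that \eqref{lead} is positive for $\mathbf q=(r_{\alpha_1},r_{\alpha_2},r_{\alpha_3})$, for every transversal.

Put $\Delta=\Delta_N$ and substitute $X=\Delta n-r_N$. Let $\alpha<\beta$. Since $\Delta_\beta$ divides both $\Delta$ and $r_N-r_\beta$, the polynomials
$$\frac{X+r_\beta}{r_\beta-r_\alpha}\qquad\text{and}\qquad\frac{X+r_\alpha}{r_\beta-r_\alpha}=\frac{X+r_\beta}{r_\beta-r_\alpha}-1$$
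in $n$ are $p$-integral for all $p\nmid D\ell$. They are also $p$-integral for $p\mid\ell$, as then $p\nmid r_\beta-r_\alpha$. Hence, for every transversal,
$$F(n)=P_{(r_{\alpha_1},r_{\alpha_2},r_{\alpha_3})}(\Delta n-r_N)$$
is a quadratic in $\mathbb Z[n]$ with positive leading coefficient. Define the primitive, pairwise non-proportional forms
$$L_\alpha(n)=\frac{\Delta n+r_\alpha-r_N}{\gcd(\Delta,r_\alpha-r_N)}\qquad(1\le\alpha\le N).$$
By Gauss's lemma,
\begin{equation}\label{factor}
F(n)+h_j=L_{\alpha_j}(n)L'(n)\qquad(j=1,2,3),
\end{equation}
where $L'\in\mathbb Z[n]$ is linear with positive leading coefficient, and depends on $j$ and on the transversal.

To these $3t^3$ cofactors $L'$ assign distinct primes $p'\nmid D\ell$, each larger than the leading coefficient of its cofactor. Let $R$ be their product, and choose $c$ such that $p'\mid L'(c)$ in every case. If $n\equiv c\bmod R$ is large, then $L'(n)$ is the product of the integers $p'$ and $L'(n)/p'$, neither of which exceeds $L_{\alpha_j}(n)$. For such $n$, Lemma \ref{closure} (i) and \eqref{factor} show that $L_{\alpha_j}(n)\in\B$ implies $F(n)+h_j\in\B$.

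The forms $L_\alpha(Rm+c)$ in the variable $m$ are seeded. Indeed, their leading coefficients are coprime to $\ell$. We can choose $m$ with $\Delta(Rm+c)-r_N\equiv b\bmod D$, and then $d_{i(\alpha)}\mid L_\alpha(Rm+c)$ for all $\alpha$. By Lemma \ref{groups}, for each large $T$ there is a transversal such that $F(Rm+c)+h_j\in\B$ for $j=1,2,3$ and for at least $T/(\log T)^{O(1)}$ integers $m\in[T/2,3T]$. The values $F(Rm+c)$ are positive, distinct and $O(T^2)$. Taking $T$ to be a small constant multiple of $x^{1/2}$ completes the proof.

\section{Proof of Theorem \ref{thmS}}

If $c\equiv b-1\bmod d_1\cdots d_N$ and $\ell_i\nmid L_i(c)$ for all $i$, then the forms $L_i(n+c)$ are strongly seeded. It therefore suffices to treat a strongly seeded system, and to construct $\mu$ on the primes in $(x,2x]$. We may assume that $N$ exceeds any given absolute constant. For smaller $N$, \eqref{miss} is trivial if $C_0$ is large, and the uniform measure on these primes will do.

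Put $L_0(n)=n$, with $a_0=1$ and $b_0=0$. Let $w$ be large in terms of $N$ and the forms. In particular, $w$ exceeds all the numbers $a_i$, $d_i$, $\ell_i$, and all the non-zero numbers $|a_ib_j-a_jb_i|$ with $0\le i<j\le N$. Thus a prime $p>w$ divides at most one of $L_0(n),\dots,L_N(n)$. Take $a$ with $2^a\ge w^2$, and put
$$D_i=d_i\ell_i^a,\qquad W=D_1\cdots D_N\prod_{p\le w}p.$$
By Lemma \ref{closure} (i) and the Chinese remainder theorem, there is an $n_0$ coprime to $W$ such that
\begin{equation}\label{seed}
D_i\in\B,\qquad D_i\ge w^2,\qquad D_i\mid L_i(n)\quad\text{for } n\equiv n_0\bmod W.
\end{equation}
We let $x$ be large in terms of all these quantities, and put $y=x^{1/(2K)}$. The absolute constant $K$ will be fixed after Lemma \ref{trunc}; until then we use only that $y\ge w^2$. Implied constants are absolute unless a subscript is shown, except in Lemma \ref{pair}, its proof, and the error terms in \eqref{upper} and \eqref{lower}, where they may depend on the forms and on $W$.

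Let $\mathcal P$ be the set of primes in $(w,y^2]$. The letter $q$ will denote a squarefree product of primes in $\mathcal P$. For $S\subseteq\mathcal P$, let $X_q(S)$ be $1$ if $S$ contains every prime factor of $q$, and $0$ otherwise. Every real function of $S$ has a unique expansion
$$F=\sum_q\lambda_qX_q.$$
We say that $F$ has \emph{level} $R$ if $\lambda_q=0$ for $q>R$. For an integer $n$ we write $F(n)=F(\{p\in\mathcal P:p\mid n\})=\sum_{q\mid n}\lambda_q$.

The symbols $\PP$ and $\E$ refer to a random set $S$ that contains each $p\in\mathcal P$ independently with probability $1/p$, or to independent copies of it. We write $\langle F,G\rangle=\E FG$ and $\|F\|^2=\E F^2$. For $w\le z\le y$, put
$$Z(z)=2\log w+\sum_{p\in S,\ p\le z}\log p-\log z,\qquad \rho(z)=\frac{\log w}{\log z}.$$
Let $A(z)$ be the event that $Z(v)\ge0$ for all $v\in[w,z]$. Let $A_*$ be the event that $A(y)$ holds and $S$ has at least four elements in $(y^{1/2},y]$. These events are increasing, that is, they are preserved when primes are added to $S$. Also $A_*\subseteq A(z')\subseteq A(z)$ for $z\le z'$.

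The next lemma is a probabilistic counterpart of the estimates of Saias \cite{Saias1,Saias2} for integers with dense divisors.

\begin{lemma}\label{survive}
There is an absolute constant $C_1\ge1$ such that, for $w\le z\le y$ and all $q$,
\begin{equation}\label{cond}
\E\,\one_{A(z)}X_q\le C_1^{\omega(q)+1}\frac{\rho(z)}q .
\end{equation}
Moreover, $\PP(A(z))\asymp\rho(z)$ and $\PP(A_*)\asymp\rho(y)$.
\end{lemma}

\begin{proof}
The function $Z$ is right-continuous, and decreases continuously between upward jumps. Hence, for a prime $p$, the event $A(p)$ depends only on the primes below $p$. Also, there is a largest $\tau\in[w,z]$ for which $A(\tau)$ holds, and $Z(\tau)=0$ if $\tau<z$. By Mertens' estimate,
\begin{equation}\label{mart}
\one_{A(z)}Z(z)=Z(\tau)=Y(z)+O(1),
\end{equation}
where $Y$ is the martingale
$$Y(z)=\log w+\sum_{w<p\le z}\one_{A(p)}\Big(X_p-\frac1p\Big)\log p.$$

Suppose that $z\ge w^2$ and that $A(z)$ holds. If $S$ contains a prime $p\in(z^{1/2},z]$, then $Z(p)\ge\log p$. If not, then $Z(z^{1/2})=Z(z)+\frac12\log z$. In both cases $\one_{A(v)}Z(v)\ge\frac12\log z$ for some $v\le z$.

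Let $\PP_q$ denote probability conditioned on $X_q=1$. Under $\PP_q$ the process $Y$ is a submartingale, and by \eqref{mart} it is bounded below by an absolute constant. Doob's maximal inequality gives
$$\PP_q(A(z))\log z\le C\Big(\log w+\sum_{p\mid q,\ p\le z}\PP_q(A(p))\log p\Big)$$
with an absolute constant $C\ge2$. This holds trivially for $z<w^2$ as well. In $\PP_q(A(p))$ we may replace $q$ by $q_{<p}$. Induction on $\omega(q)$ now gives $\PP_q(A(z))\le C(1+C)^{\omega(q)}\rho(z)$, which proves \eqref{cond}.

From \eqref{mart} we have $\E\,\one_{A(z)}Z(z)\gg\log w$, as $w$ is large, and
$$\E\,\one_{A(z)}Z(z)^2\ll\log^2w+\sum_{w<p\le z}\PP(A(p))\frac{\log^2p}p\ll\log w\log z.$$
The Cauchy--Schwarz inequality yields $\PP(A(z))\gg\rho(z)$. Finally, $S$ has at least four elements in $(y^{1/2},y]$ with probability $\gg1$. Increasing events are non-negatively correlated under a product measure (Harris \cite{Har}), so $\PP(A_*)\gg\rho(y)$.
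\end{proof}

Put $C_2=10C_1e^{9C_1}$, and define a norm by
$$\nn{F}^2=\max_q\ q\,C_2^{-\omega(q)}\,\E F^2X_q .$$
Taking $q=1$ shows that $\|F\|\le\nn F$. We now replace the indicators of our events by short divisor sums, without enlarging their supports.

\begin{lemma}\label{trunc}
There are an absolute integer $M\ge 1$ and functions $g_z$ $(w\le z\le y)$, $g_*$ and $\nu$, depending only on $S\cap(w,y]$ and with coefficients $|\lambda_q|\le2^{\omega(q)}$, that have the following properties.
\begin{enumerate}
\item[(i)] $g_z$ has level $z^M$, vanishes outside $A(z)$, and $\nn{g_z}^2\ll\rho(z)$.
\item[(ii)] $g_*$ has level $y^M$, vanishes outside $A_*$, and $\nn{g_*}^2\ll\rho(y)$.
\item[(iii)] For $z\le z'$, the inner products $\langle g_z,g_{z'}\rangle$ and $\langle g_z,g_*\rangle$ are positive, and of order $\rho(z')$ and $\rho(y)$ respectively.
\item[(iv)] $\nu$ has level $y^M$, $\nu\ge0$, $\nu(\emptyset)=1$, and $\nn{\sqrt\nu}^2\ll\Pi$, where $\Pi=\prod_{w<p\le y}(1-1/p)$.
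\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a large absolute integer. Given $z$, divide the primes in $(w,z]$ into the blocks
$$\mathcal P_r=\mathcal P\cap\big(z^{2^{-r-1}},z^{2^{-r}}\big]\qquad(r\ge0).$$
Each block has reciprocal sum at most $1$, since $w$ is large. If $F$ depends only on $S\cap(w,z]$, let $T_zF$ be obtained from its expansion by keeping those $q$ that have at most $2(s+r)$ prime factors in $\mathcal P_r$ for every $r$. Then $T_zF$ has level $z^M$, where $M=\sum_{r\ge0}2(s+r)2^{-r}=4s+4$. We define
$$g_z=T_z\one_{A(z)},\qquad g_*=T_y\one_{A_*},\qquad\nu=T_y\one_{\{S\cap(w,y]=\emptyset\}}.$$
The bound for the coefficients follows from M\"obius inversion.

Put $S_r=S\cap\mathcal P_r$, and call the block $\mathcal P_r$ crowded if $|S_r|>2(s+r)$. Let $q(S)$ be the product of the elements of $S$ that lie in crowded blocks. M\"obius inversion gives
$$T_zF(S)=\sum_{U\subseteq S\cap(w,z]}F(U)\prod_r\kappa_r(U\cap\mathcal P_r),\qquad
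\kappa_r(U_r)=\sum_{\substack{U_r\subseteq U'\subseteq S_r\\|U'|\le2(s+r)}}(-1)^{|U'\setminus U_r|}.$$
If $\mathcal P_r$ is not crowded, $\kappa_r(U_r)$ is $1$ for $U_r=S_r$ and $0$ otherwise. In any case $\sum_{U_r}|\kappa_r(U_r)|\le3^{|S_r|}$. Now let $g=T_z\one_A$ be one of the functions $g_z$, $g_*$. If $S\notin A$, then no subset of $S$ lies in $A$, so $g(S)=0$. It follows that
\begin{equation}\label{point}
|g|\le\one_A\,3^{\omega(q(S))},\qquad|g-\one_A|\le\one_A\,\eta_z,
\end{equation}
where $\eta_z=2\cdot3^{\omega(q(S))}$ if $q(S)>1$, and $\eta_z=0$ otherwise.

Let $\mathcal Q$ be the set of possible values of $q(S)$, including $1$. For any fixed $B\ge1$,
\begin{equation}\label{rare}
\sum_{q\in\mathcal Q}\frac{B^{\omega(q)}}q\le\prod_{r\ge0}\Big(1+\sum_{l>2(s+r)}\frac{B^l}{l!}\Big)=1+o(1)\qquad(s\to\infty),
\end{equation}
uniformly in $w$ and $z$. By \eqref{cond} and \eqref{rare}, uniformly for $z,v\in[w,y]$,
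$$\E\,\one_{A(v)}\eta_z^2\le4C_1\rho(v)\sum_{q\in\mathcal Q,\ q>1}\frac{(9C_1)^{\omega(q)}}q=o(\rho(v))\qquad(s\to\infty).$$
Let $g'=T_{z'}\one_{A'}$ be a second function of the same kind, with $A'\subseteq A$. By \eqref{point},
$$|gg'-\one_{A'}|\le\one_{A(z')}(\eta_z+\eta_{z'}+\eta_z\eta_{z'}).$$
The Cauchy--Schwarz inequality gives $\langle g,g'\rangle=\PP(A')+o(\rho(z'))$. In view of Lemma \ref{survive}, we can fix $s$ so that (iii) holds.

Next, \eqref{cond} and \eqref{point} give
$$\E g^2X_q\le C_1\rho(z)\sum_{q'\in\mathcal Q}\frac{9^{\omega(q')}C_1^{\omega([q,q'])}}{[q,q']},$$
where $[q,q']$ is the least common multiple. The sum factors over the blocks and the primes above $z$. Let $q_r$ be the part of $q$ composed of primes in $\mathcal P_r$. The blocks with $q_r=1$ together contribute $O(1)$, by \eqref{rare}. A block with $q_r>1$ contributes at most $e^{9C_1}(10C_1)^{\omega(q_r)}/q_r\le C_2^{\omega(q_r)}/q_r$. A prime $p>z$ dividing $q$ contributes $C_1/p$. This proves (i) and (ii).

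Finally, $\nu=\prod_r\nu_r$, where $\nu_r=1$ if $S_r=\emptyset$, and otherwise
$$\nu_r=\sum_{l\le2(s+r)}(-1)^l\binom{|S_r|}l=\binom{|S_r|-1}{2(s+r)}.$$
Thus $0\le\nu_r\le2^{|S_r|}$, and $\nu_r=0$ unless $S_r$ is empty or $\mathcal P_r$ is crowded. Put $\Pi_r=\PP(S_r=\emptyset)\ge e^{-2}$. Then
$$\E\nu_r\le\Pi_r\Big(1+e^2\sum_{l>2(s+r)}\frac{2^l}{l!}\Big),\qquad
\E\nu_rX_{q_r}\le\frac{e\,2^{\omega(q_r)}}{q_r}\le\Pi_r\frac{C_2^{\omega(q_r)}}{q_r}\quad(q_r>1).$$
Multiplying over $r$ gives (iv).
\end{proof}

We now fix $K=10^4M$. Let $\mathcal M$ be the set of products of $K$ distinct primes in $(y,y^{1+1/K}]$, so that $\mathcal M\subseteq(x^{1/2},x^{1/2}y]$, and put
$$V=\sum_{m\in\mathcal M}X_m.$$
Then $\E V\gg1$ by Mertens' estimate, and $0\le V\le2^{|S\cap(y,y^2]|}$. If $F$ depends only on $S\cap(w,y]$, independence therefore gives $\nn{FV}\ll\nn F$. A positive integer below $xy$ has at most $2K$ prime factors above $y$, so
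\begin{equation}\label{Vbound}
V(n)\le4^K\qquad(1\le n<xy).
\end{equation}
The product $g_*V$ detects members of $\B$.

\begin{lemma}\label{detect}
Let $1\le i\le N$, $x<n\le2x$ and $n\equiv n_0\bmod W$. If $g_*V$ does not vanish at $L_i(n)$, then $L_i(n)\in\B$.
\end{lemma}

\begin{proof}
Let $p_1<\dots<p_l$ be the prime factors of $L_i(n)$ in $(w,y]$. The event $A_*$ holds, so $p_j\le w^2p_1\cdots p_{j-1}$ for each $j$, and $p_1\cdots p_l>y^2$. By \eqref{seed} and repeated use of Lemma \ref{closure} (i), we have $D_ip_1\cdots p_l\in\B$. Some $m\in\mathcal M$ divides $L_i(n)$, and its prime factors are at most $y^2$. Hence $D_ip_1\cdots p_lm$ is a member of $\B$ that divides $L_i(n)$ and exceeds $x^{1/2}y^2\ge L_i(n)^{1/2}$. One more application of Lemma \ref{closure} (i) finishes the proof.
\end{proof}

We turn to the weights. With absolute constants $\Lambda\ge4$ and $0<\varepsilon<1$, put
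$$J=\Big\lfloor\frac{\log N}{2\log\Lambda}\Big\rfloor,\qquad u_j=\frac{\varepsilon\Lambda^j}{NJ},\qquad G_j=g_{y^{u_j}}\qquad(1\le j\le J).$$
Then $u_j\le N^{-1/2}$, and $y^{u_1}\ge w$ because $x$ is large. By Lemma \ref{trunc},
$$\|G_j\|^2\asymp\frac{\rho(y)}{u_j},\qquad 0<\frac{\langle G_j,G_l\rangle}{\|G_j\|\,\|G_l\|}\ll\Lambda^{-|j-l|/2},$$
with constants independent of $\Lambda$ and $\varepsilon$. Fix $\Lambda$ so large that all eigenvalues of the Gram matrix of the $G_j/\|G_j\|$ are at least $1/2$. Let $e_1,\dots,e_J$ be obtained from $G_1,\dots,G_J$ by Gram--Schmidt orthonormalization. Each $e_j$ is a linear combination of the $G_l/\|G_l\|$, $l\le j$, with bounded coefficients. Hence $e_j$ has level $y^{Mu_j}$, and $\nn{e_j}\ll_N1$. Define $\psi$ and $c_j$ by
$$\psi=\frac{G_1+\dots+G_J}{\|G_1+\dots+G_J\|}=\sum_{j=1}^Jc_je_j .$$
The denominator lies between $\|G_1\|$ and $O(\|G_1\|)$, and $\sum_jc_j^2=1$. Since $e_j$ is orthogonal to $G_l$ for $l<j$,
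$$|c_j|\le\sum_{l\ge j}\frac{\|G_l\|}{\|G_1\|}\ll\Big(\frac{u_1}{u_j}\Big)^{1/2}.$$
Thus $\sum_jc_j^2u_j\ll Ju_1=\varepsilon\Lambda/N$, and we fix $\varepsilon$ so that
\begin{equation}\label{mean}
\sum_jc_j^2u_j\le\frac1{4N}.
\end{equation}
All $J$ scales contribute comparably to the correlation of $\psi$ with $g_*V$. Indeed, Lemma \ref{trunc} (iii) gives
$$\langle g_*V,\psi\rangle=\E V\cdot\langle g_*,\psi\rangle\gg\frac{J\rho(y)}{\|G_1\|}\gg J\big(u_1\rho(y)\big)^{1/2}.$$
So the function $f=g_*/\langle g_*V,\psi\rangle$ satisfies
\begin{equation}\label{gain}
\langle fV,\psi\rangle=1,\qquad\nn{fV}^2\ll\nn f^2\ll\frac1{J^2u_1}\ll\frac N{\log N}.
\end{equation}
We also note that the coefficients of $f$ and of each $e_j$ satisfy
\begin{equation}\label{coeff}
\lambda_q\ll_N2^{\omega(q)}\log x.
\end{equation}

From now on, $S_0,S_1,\dots,S_N$ denote arbitrary subsets of $\mathcal P$, one for each form. Put
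$$\Psi=\sum_{u_{j_1}+\dots+u_{j_N}\le1}\ \prod_{i=1}^Nc_{j_i}e_{j_i}(S_i),$$
and let $\Psi_i$ be the corresponding sum in the $N-1$ variables $S_l$, $1\le l\le N$, $l\neq i$. Given a non-empty set $I\subseteq\{1,\dots,N\}$, put
$$\Phi=\frac1{|I|}\sum_{i\in I}f(S_i)V(S_i)\Psi_i$$
and
$$\Xi=(\Phi-\Psi)^2+\frac1{|I|^2}\sum_{i\in I}\big(16^K-V(S_i)^2\big)f(S_i)^2\Psi_i^2 .$$
In other words, $\Xi$ is obtained by expanding $(\Phi-\Psi)^2$ and replacing each $V(S_i)^2$ by $16^K$. The function $\Psi$ does not depend on $I$.

\begin{lemma}\label{model}
If $S_1,\dots,S_N$ are independent copies of $S$, then
$$\E\Psi^2\ge\frac34,\qquad\E\,\Xi\ll\frac N{|I|\log N}.$$
\end{lemma}

\begin{proof}
Let $\widetilde\Psi$, $\widetilde\Psi_i$, $\widetilde\Phi$ be defined in the same way, but without the restriction on the sum of the $u_j$. Thus $\widetilde\Psi=\prod_i\psi(S_i)$. By orthonormality, \eqref{mean}, and the inequality $e^v\le1+2v$ for $0\le v\le1$,
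$$\|\Psi-\widetilde\Psi\|^2=\sum_{u_{j_1}+\dots+u_{j_N}>1}\prod_ic_{j_i}^2\le e^{-\sqrt N}\Big(\sum_jc_j^2e^{u_j\sqrt N}\Big)^N\le e^{-\sqrt N/2}.$$
The same bound holds for $\|\Psi_i-\widetilde\Psi_i\|^2$. As $N$ is large, the first assertion follows. Next,
$$\widetilde\Phi-\widetilde\Psi=\frac1{|I|}\sum_{i\in I}(fV-\psi)(S_i)\prod_{l\ne i}\psi(S_l).$$
By \eqref{gain}, $fV-\psi$ is orthogonal to $\psi$. The summands are therefore mutually orthogonal, and $\|\widetilde\Phi-\widetilde\Psi\|^2=(\|fV\|^2-1)/|I|$. Since $\|\Psi_i\|\le1$ and $e^{-\sqrt N/2}\ll1/|I|$, we obtain
$$\E\,\Xi\ll\frac{\|fV\|^2+\|f\|^2}{|I|}+\big(1+\|fV\|^2\big)e^{-\sqrt N/2}\ll\frac N{|I|\log N}.\qedhere$$
\end{proof}

The sets of primes in $\mathcal P$ that divide the various $L_i(n)$ are disjoint, so they are not independent. The next lemma shows that this makes little difference.

\begin{lemma}\label{compare}
Let $\pi_p=1/p$ for all $p$, or $\pi_p=1/(p-1)$ for all $p$. Consider at most $N+1$ random sets $S_i$, formed as follows. Independently for each $p\in\mathcal P$, put $p$ in at most one of the sets, each set receiving it with probability $\pi_p$. If $\E_\pi$ is the corresponding expectation, then for any functions $F_i$, $F_i'$,
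$$\E_\pi\prod_iF_i(S_i)F_i'(S_i)=\prod_i\langle F_i,F_i'\rangle+O_N\Big(\frac1w\prod_i\nn{F_i}\,\nn{F_i'}\Big).$$
\end{lemma}

\begin{proof}
The density of this distribution with respect to that of independent copies of $S$ is a product $\prod_pR_p$. Here $R_p$ equals $1+O_N(p^{-2})$, $1+O_N(p^{-1})$ or $0$, according as $p$ lies in none, one, or several of the sets. Hence $|\prod_pR_p-1|\le\prod_p(1+\delta_p)-1$, where
$$\delta_p=C_N\Big(\frac1{p^2}+\frac1p\sum_iX_p(S_i)+\sum_{i<j}X_p(S_i)X_p(S_j)\Big)$$
and $C_N$ depends only on $N$. Expand the product, multiply by $\prod_i|F_iF_i'|(S_i)$, and take the expectation over independent copies of $S$. By the Cauchy--Schwarz inequality, $\E|F_iF_i'|X_q\le\nn{F_i}\,\nn{F_i'}\,C_2^{\omega(q)}/q$. The error is therefore at most $\prod_i\nn{F_i}\,\nn{F_i'}$ times
$$\prod_{p>w}\big(1+O_N(p^{-2})\big)-1\ll_N\frac1w.\qedhere$$
\end{proof}

It remains to pass from random sets to integers. Fix a smooth function $\xi\ge0$ that is supported in $[1/2,3]$ and equals $1$ on $[1,2]$, and put $\xi_0=\int\xi$.

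\begin{lemma}\label{pair}
Let $1\le i,j\le N$, $i\ne j$. Let $Q\le x$ have no prime factor above $y$, and let $c$ be an integer. The sums over $n\equiv c\bmod Q$ of
$$\xi(n/x),\qquad\xi(n/x)V(L_i(n)),\qquad\xi(n/x)V(L_i(n))V(L_j(n))$$
are, respectively,
$$\frac{\xi_0x}Q,\qquad\frac{\xi_0x}Q\sum_{m\in\mathcal M}\frac1m,\qquad\frac{\xi_0x}Q\sum_{\substack{m,m'\in\mathcal M\\\gcd(m,m')=1}}\frac1{mm'},$$
each with an error $O\big((Qy)^5x^{0.99}\big)$.
\end{lemma}

\begin{proof}
Summing $\xi(n/x)$ over a single progression produces an error $O(1)$. Since $|\mathcal M|\le x^{1/2}y$, this gives the first two formulas.

For the third, put $n'=a_jL_i(n)$, so that $a_iL_j(n)=n'+\Delta$ with $\Delta=a_ib_j-a_jb_i\ne0$. The variable $n'$ runs over a class $c'$ modulo $Q'=a_ia_jQ$, and $V(L_i(n))V(L_j(n))=V(n')V(n'+\Delta)$. By \eqref{Vbound}, replacing $\xi(n/x)$ by $\xi(n'/x')$, where $x'=a_ia_jx$, costs $O(1)$. For $m,m'\in\mathcal M$, the conditions $m\mid n'$ and $m'\mid n'+\Delta$ force $\gcd(m,m')=1$. Poisson summation modulo $Q'mm'$ turns the sum into
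$$\sum_{r\in\mathbb Z}\ \sum_{\substack{m,m'\in\mathcal M\\\gcd(m,m')=1}}\mathrm e\Big(\frac{rc'\,\overline{mm'}}{Q'}-\frac{r\Delta\,\overline{Q'm}}{m'}\Big)\int\xi\Big(\frac{Q'mm'v}{x'}\Big)\mathrm e(-rv)\,dv.$$
The term $r=0$ is the main term. Since $mm'\le xy^2$ and $y$ is a fixed power of $x$, repeated integration by parts shows that the terms with $|r|>Qy^3$ contribute $O(1)$.

Let $0<|r|\le Qy^3$. As $mm'>x$, we may restrict the integral to $0<v\le3$. Split $m$ and $m'$ into classes modulo $Q'$, which fixes the first fraction modulo $1$. Separate $m$ from $m'$ in the weight by Mellin inversion, $\xi(u)=\int\widetilde\xi(\tau)u^{i\tau}d\tau$, where $\widetilde\xi$ is integrable. We are left with $O(Q^2)$ bilinear forms with bounded coefficients, in the variables $Q'm$ and $m'$. Both variables are $O(U)$, where $U=Qx^{1/2}y$, and $r\Delta=O(U^2)$. After a dyadic subdivision, Lemma \ref{DFI} bounds each form by $O(U^{2-1/50})$. The total is
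$$\ll Qy^3\cdot Q^2\cdot U^{2-1/50}\le(Qy)^5x^{0.99}.\qedhere$$
\end{proof}

We can now complete the proof of Theorem \ref{thmS}. Write $\Psi(n)$, $\Phi(n)$, $\Xi(n)$ for the values of these functions at $S_i=\{p\in\mathcal P:p\mid L_i(n)\}$.

The function $\nu(S_0)\Xi$ is a sum of $O_N(1)$ products, with coefficients $O_N(1)$. Each product has the factor $\nu(S_0)$ and, for each $i\ge1$, two factors from among $e_1,\dots,e_J,f,fV$, evaluated at $S_i$. The function $V$ occurs at most twice in a product, and never twice with the same argument. Apart from $V$, the factors involve only primes up to $y$, and the product of their levels is at most $y^{5M}$.

Expand these other factors into terms $\prod_{i=0}^NX_{q_i}(S_i)$. By \eqref{coeff}, the absolute values of the resulting coefficients have sum at most $y^{5M+o(1)}$. If the $q_i$ are not pairwise coprime, the term vanishes, both on the integers and in the model of Lemma \ref{compare}. Otherwise the conditions $q_i\mid L_i(n)$ and $n\equiv n_0\bmod W$ define one class modulo $Q=Wq_0\cdots q_N\le Wy^{5M}$. We apply Lemma \ref{pair} to each such class. The main terms are those of the model with $\pi_p=1/p$, and the errors total at most $y^{30M+5+o(1)}x^{0.99}$. By the choice of $K$,
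\begin{equation}\label{upper}
\sum_{n\equiv n_0\bmod W}\xi(n/x)\nu(n)\Xi(n)=\frac{\xi_0x}W\,\E_\pi\big(\nu(S_0)\Xi\big)+O(x^{0.995}).
\end{equation}
Apply Lemma \ref{compare} to each product, with $F_0=F_0'=\sqrt\nu$. Together with Lemmas \ref{trunc} (iv) and \ref{model}, this gives
$$\E_\pi\big(\nu(S_0)\Xi\big)=\E\nu\cdot\E\,\Xi+O_N(\Pi/w)\ll\frac{\Pi N}{|I|\log N},$$
since $w$ is large in terms of $N$. The primes dividing $W$ are exactly those up to $w$, so $\Pi/W\ll1/(\varphi(W)\log x)$.

Let $\sum'$ denote a sum over the primes $p\in(x,2x]$ with $p\equiv n_0\bmod W$. By \eqref{Vbound}, we have $\Xi(n)\ge(\Phi(n)-\Psi(n))^2$ for $x/2\le n\le3x$. Also $\nu\ge0$, and $\nu(p)=1$ for these primes. Hence \eqref{upper} implies
\begin{equation}\label{var}
\sideset{}{'}\sum\big(\Phi(p)-\Psi(p)\big)^2\ll\frac N{|I|\log N}\cdot\frac x{\varphi(W)\log x}.
\end{equation}

We expand $\Psi^2$ in the same way. The classes that arise have moduli $Wq$ with $q\le y^{2M}$. They are reduced, because $\gcd(n_0,W)=1$ and no prime above $w$ divides any $b_i$ with $i\ge 1$. By \eqref{coeff}, the absolute values of the coefficients attached to a given $q$ have sum at most $C_N^{\omega(q)}(\log x)^{O_N(1)}$, for some $C_N$ depending only on $N$. The Bombieri--Vinogradov theorem, with the usual application of the Cauchy--Schwarz inequality to remove the factor $C_N^{\omega(q)}$, gives
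\begin{equation}\label{lower}
\sideset{}{'}\sum\Psi(p)^2=\frac{\E_\pi\Psi^2}{\varphi(W)}\int_x^{2x}\frac{dv}{\log v}+O\Big(\frac x{\log^2x}\Big),
\end{equation}
where now $\pi_p=1/(p-1)$. By Lemmas \ref{model} and \ref{compare}, $\E_\pi\Psi^2\ge1/2$. The sum in \eqref{lower} is therefore $\gg x/(\varphi(W)\log x)$.

Define $\mu$ on the primes in this sum by
$$\mu(p)=\Psi(p)^2\Big/\sideset{}{'}\sum\Psi(p')^2 .$$
If $L_i(p)\notin\B$ for all $i\in I$, then $\Phi(p)=0$ by Lemma \ref{detect}, so that $\Psi(p)^2=(\Phi(p)-\Psi(p))^2$. Thus \eqref{var} and \eqref{lower} give \eqref{miss}, with an absolute constant $C_0$.

Finally, \eqref{coeff} shows that $\Psi(n)\ll_N(\log x)^N\prod_{i=1}^N3^{\omega(L_i(n))}$. H\"older's inequality gives $\sum_{x<n\le2x}\Psi(n)^4\le x(\log x)^{O_N(1)}$ for large $x$. Together with \eqref{lower}, this yields $\sum_p\mu(p)^2\le(\log x)^{O_N(1)}/x$, and Theorem \ref{thmS} is proved.

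\end{document}
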